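# $L^1$-uniqueness for the stochastic dynamics of the infinite Coulomb gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study infinitely many Brownian particles in $\mathbb R^d$, $d\ge2$, which repel each other by the Coulomb force, at an arbitrary temperature. We prove that their generator on smooth cylinder functions has exactly one extension generating a strongly continuous semigroup on $L^1$ of the equilibrium measure. This holds for every bulk limit point of the harmonically confined Coulomb gas, including the Ginibre point process. Markov uniqueness follows. So does uniqueness for the martingale problem among all processes whose marginals are dominated by a multiple of the equilibrium measure. Like the approach of Grothaus and Wittmann to gradient forms, the proof uses finite elements. It needs neither convexity of the interaction nor decay of correlations.

## 1. Introduction

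### 1.1. Uniqueness of gradient dynamics on configuration spaces

Brownian particles with pair potential $V$ and inverse temperature $\beta$ are described heuristically by
$$dX^i_t=-\beta\sum_{j\ne i}\nabla V(X^i_t-X^j_t)\,dt+\sqrt2\,dB^i_t,\qquad i\in\mathbb N. \tag{1.1}$$
Lang [13] solved this system for smooth potentials of finite range. For singular potentials the dynamics was constructed with Dirichlet forms [15, 1]. One fixes an equilibrium measure $\mu$, writes down the generator $\mathcal L$ on cylinder functions, and closes the associated gradient form. This selects one extension of $\mathcal L$, and the uniqueness problem asks whether there are others.

The operator is called *Markov unique* if only one self-adjoint extension generates a sub-Markovian semigroup. It is called *$L^1$-unique* if only one extension generates a strongly continuous semigroup on $L^1(\mu)$. The second property implies the first, and it also excludes non-reversible evolutions; see [6, 20]. Such properties are needed to identify limits of finite systems, and one of them is taken as a hypothesis for that purpose in [8]. Uniqueness results are available for regular, rapidly decaying potentials [4], for hard balls [21], and for finite-dimensional singular systems [11].

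### 1.2. The one-component plasma

We take for $V$ the Coulomb potential. The force is then not integrable at infinity, so the sum in (1.1) converges only conditionally. Its derivative decays like $|x|^{-d}$, so the response to displacements of distant particles is not summable either. Equilibrium states arise as limit points of finite gases [2, 22, 14].

Osada [16] solved (1.1) for the Ginibre process. The closest earlier work is by H. Osada and S. Osada [17]. For all $d\ge2$ and $\beta>0$ they construct strong solutions, prove pathwise uniqueness, and obtain the dynamics as a limit of finite systems. Uniqueness in this line of work, which goes back to [18], concerns labelled solutions satisfying additional conditions on their paths, notably the so-called IFC condition. In [10] such uniqueness is used to identify two particular Dirichlet forms, the upper and the lower one.

To our knowledge, $L^1$-uniqueness of the generator has been open for every Coulomb gas, even the Ginibre process. We prove it in all dimensions $d\ge2$ and at all temperatures (Theorems 3.3 and 4.3). The resulting uniqueness for the martingale problem requires no labelling, reversibility, Markov property or IFC condition. We do not prove essential self-adjointness in $L^2(\mu)$.

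Our argument has some resemblance to the method of Grothaus and Wittmann [9] for convergence of forms. They dispense with convexity by disintegrating the reference measure and working with finite element approximations of controlled energy. Here the measure is disintegrated with respect to the particles in a ball and finitely many finite element coefficients of the force field. The coefficients are observed in Gaussian noise, as in Eldan's stochastic localisation [7]. The error caused by the unobserved particles is then bounded by the quadratic variation of a bounded martingale.

### 1.3. Outline

Section 2 introduces the admissible measures, the finite elements and the observations. Section 3 shows that a bounded solution of $\mathcal Lu=\lambda u$ has a local weak gradient, and that the growth of this gradient improves itself until $u$ must vanish. Section 4 verifies the hypotheses for the Coulomb gas, following ideas of Thoma [22, 23]. The main results are:

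- $L^1$-uniqueness for every measure satisfying Condition 2.1 (Theorem 3.3).
- Markov uniqueness and uniqueness for the martingale problem (Corollary 3.4).
- Validity of Condition 2.1 for all bulk limit points of the harmonically confined gas, and Mosco convergence of the finite-particle forms (Theorem 4.3).

## 2. Finite elements and partial observations

### 2.1. Coulomb states

Fix $d\ge2$ and $\beta>0$, and let $g$ be the Coulomb kernel, $-\Delta g=\delta_0$. Let $\omega$ be a smooth radial probability density which is positive exactly on the open unit ball $B_1$. Put $\omega_\ell=\ell^{-d}\omega(\cdot/\ell)$ and $g_\ell=g-g*\omega_\ell$. By Newton's theorem, $g_\ell\ge0$, $g_\ell$ vanishes outside $B_\ell$, and $|\nabla g_\ell|\le|\nabla g|$.

Let $\Gamma$ be the space of locally finite sets $\gamma\subset\mathbb R^d$, with the vague topology. We write $\gamma(A)=\#(\gamma\cap A)$ and $\langle f,\gamma\rangle=\sum_{x\in\gamma}f(x)$. The space $\mathcal C$ of cylinder functions consists of all $\Psi(\langle f_1,\gamma\rangle,\dots,\langle f_n,\gamma\rangle)$ with $\Psi\in C_b^\infty$ and $f_i\in C_c^\infty$.

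A function $\psi$ is **regular** if it has the following three properties.

- It depends only on $\gamma\cap K$ for a compact set $K$.
- For each $n$, the function $\psi(\{x_1,\dots,x_n\})$ extends smoothly to $(\mathbb R^d)^n$.
- The function and each of its derivatives are bounded by polynomials in $\gamma(K)$.

A field $Y(x,\gamma)=y(x,\gamma\setminus x)\in\mathbb R^d$ is **regular** if $y$ has these properties jointly in both arguments and vanishes for $x\notin K$. In both cases we say **localised in $B_r$** if $K\subset B_r$.

Given a probability measure $\mu$ on $\Gamma$ with expectation $\mathbb E$, put
$$\|Y\|^2=\mathbb E\sum_{x\in\gamma}|Y(x,\gamma)|^2,\qquad [Y]_p^p=\sup_Q\mathbb E\sum_{x\in\gamma\cap Q}|Y(x,\gamma)|^p,$$
where $Q$ ranges over unit cubes. The scalar product belonging to $\|\cdot\|$ is written $(\cdot,\cdot)$. Finally, set
$$b^\ell(x,\gamma)=-\beta\sum_{y\in\gamma\setminus x}\nabla g_\ell(x-y),\qquad S(x,\gamma)=\sum_{y\in\gamma,\ 0<|x-y|<1}|x-y|^{1-d}.$$

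**Condition 2.1.** We call $\mu$ a *Coulomb state* if the following hold.

(i) $\sup_Q\mathbb E\,\gamma(Q)^p<\infty$ for every $p$.

(ii) $[S]_p<\infty$ for some $p>2$ if $d=2$, and for every $p$ if $d\ge3$.

(iii) There is a field $b$ with $[b-b^\ell]_4\le C\ell^{-1/2}$ for all $\ell\ge1$.

(iv) $\mathbb E\operatorname{Div}Y=0$ for every regular field, where $\operatorname{Div}Y=\sum_{x\in\gamma}(\operatorname{div}_xy+b\cdot Y)$.

Until the end of Section 3, $\mu$ is a Coulomb state. Translation invariance is not assumed. For $\delta\le1$ we have $|b^\delta|\le CS$, and $b^\delta\neq0$ forces $S\ge\delta^{1-d}$. Therefore
$$[b^\delta]_2^2\le C\delta^{(d-1)(p-2)}\qquad\text{for } p>2 \text{ as in (ii)}. \tag{2.1}$$
Moreover $[b]_p<\infty$ for some $p>2$. Hence, for regular $\psi$,
$$\mathcal L\psi=\operatorname{Div}\nabla\psi=\sum_{x\in\gamma}(\Delta_x\psi+b\cdot\nabla_x\psi)$$
lies in $L^2(\mu)$. By (iv), $(\nabla\psi,\nabla\varphi)=-\mathbb E[\varphi\mathcal L\psi]$ on $\mathcal C$. The closure $\mathcal E$ of this form is a Dirichlet form. Its semigroup $T_t$ extends to $L^1(\mu)$, and its resolvent is denoted by $G_\lambda$.

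**Lemma 2.2.** *For every regular $\psi$ there are $\psi_j\in\mathcal C$ with $\psi_j\to\psi$ and $\mathcal L\psi_j\to\mathcal L\psi$ in $L^1(\mu)$.*

*Proof.* Let $0\le f_0\in C_c^\infty$ equal $1$ on a neighbourhood $K'$ of $K$, and let $\vartheta\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. By dominated convergence it suffices to treat $\vartheta(\langle f_0,\gamma\rangle/M)\psi$ for fixed $M$.

Möbius inversion gives $\psi(\gamma)=\sum_{\xi\subset\gamma}a(\xi)$, where $a$ is smooth on $n$-point sets and vanishes unless $\xi\subset K$. Only finitely many $n$ occur on the support of the cut-off. For these, approximate $a$ in $C^2$ by linear combinations of products $f_1\otimes\dots\otimes f_n$ with $f_i\in C_c^\infty(K')$. The sum of such a product over tuples of distinct points is a polynomial in linear statistics. Multiplied by the cut-off, it belongs to $\mathcal C$. The claim follows since $[b]_1<\infty$. ∎

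### 2.2. A hierarchical expansion

We use Lagrange elements of degree $m=\lfloor d/2\rfloor$ on the Coxeter–Freudenthal–Kuhn triangulation. For $d=2,3$ their nodal basis consists of the tent functions of [9, Theorem 2.1]. They are arranged hierarchically, as in [24].

**Lemma 2.3.** *There are functions $e_n$ on $[0,1]^d$ and finite linear combinations $e_n^*$ of point evaluations such that*
$$\sum_ne_n(x)^2\le C,\qquad\sum_n|e_n^*(f)|^2\le C\|f\|_{C^{m+1}}^2 .$$
*Along a subsequence of $n_0$, the sums $\sum_{n\le n_0}e_n^*(f)e_n$ converge to $f$ in the supremum norm, uniformly over bounded sets of $C^{m+1}$.*

*Proof.* Let $I_j$ be the interpolation operator for mesh size $2^{-j}$, with nodal basis $\chi_j^a$, and put $I_{-1}=0$. The simplices are the cells cut out by the hyperplanes $x_i\in2^{-j}\mathbb Z$ and $x_i-x_k\in2^{-j}\mathbb Z$. So the finite element spaces are nested, and
$$I_jf-I_{j-1}f=\sum_a(f-I_{j-1}f)(a)\,\chi_j^a .$$
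The standard interpolation estimate [5, Section 3.1] gives $\|f-I_jf\|_\infty\le C2^{-j(m+1)}\|f\|_{C^{m+1}}$. Take $e_{j,a}=2^{-j/4}\chi_j^a$ and $e_{j,a}^*(f)=2^{j/4}(f-I_{j-1}f)(a)$, ordered by level. Each level has $O(2^{jd})$ nodes, and boundedly many of its basis functions are non-zero at any point. Both sums converge because $2(m+1)>d+\frac12$. ∎

### 2.3. $L^2$ and energy estimates

Fix a measurable $u:\Gamma\to[-1,1]$. We reveal $\gamma$ gradually, through two channels.

*Particles.* Let $\Theta$ be the smooth distribution function of a law on $[0,1]$. The particle $x\in\gamma$ is revealed at time $|x|+U_x$, where the $U_x$ are independent with distribution function $\Theta$. Thus $x$ belongs to the revealed set $\eta_s$ with probability $\chi_s(x)=\Theta(s-|x|)$, and $\gamma\cap B_{s-1}\subset\eta_s\subset B_s$. We only differentiate $\chi_s$ for $s\ge2$. Since $\Theta\ge0$ and $\Theta',\Theta''$ are bounded,
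$$|\nabla\chi_s|^2\le C\chi_s,\qquad|\nabla\chi_s|^2\le C\,\partial_s\chi_s .$$

*Linear statistics.* Take finitely many $f_i\in C_c^\infty$ and right-continuous, locally bounded rates $a_i(s)\ge0$. With $\varphi_i=\langle f_i,\gamma\rangle$, $t_i(s)=\int_0^sa_i$ and independent Brownian motions $B^i$, we observe
$$Z_i(s)=t_i(s)\varphi_i+B^i(t_i(s)).$$

Let $\mathcal G_s$ be the filtration generated by $\eta$ and $Z$. Let $O_s=(X,z)$ consist of a uniformly random ordering $X$ of $\eta_s$ and the variables $z_i=Z_i(s)/t_i(s)$ with $t_i(s)>0$.

Given $\gamma$ and $O_s$, the past consists of Brownian bridges and conditioned revealing times, whose law depends only on $O_s$. Hence the conditional laws of $\gamma$ given $\mathcal G_s$ and given $O_s$ agree. We choose these laws jointly measurably in $s$, and put
$$F_s(\eta_s,z)=\mathbb E[u\mid O_s],\qquad c_i(s)=\operatorname{Cov}(u,\varphi_i\mid O_s),\qquad q(s)=\sum_ia_i(s)c_i(s)^2,$$
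$$J_s(x)=\nabla\chi_s(x)\big(F_s(\eta_s\cup x,z)-F_s(\eta_s\setminus x,z)\big),\qquad W_s(x)=\sum_it_i(s)c_i(s)\nabla f_i(x).$$
The notation $\|\cdot\|$ is also used for fields depending on the auxiliary randomness. Finally, let
$$\Delta_R=\mathbb E\big(u-\mathbb E[u\mid\gamma\cap B_{R-1}]\big)^2 .$$
By martingale convergence, $\Delta_R\to0$.

**Lemma 2.4.** *For $R\ge2$,*
$$\mathbb E\Big(\int_R^{2R}q\,ds\Big)^2\le2\Delta_R,\qquad\int_R^{2R}\|J_s\|^2ds\le C\Delta_R .$$

*Proof.* For $A\in\mathcal G_r$, the function $M(s)=\mathbb E[1_AF_s^2]$ is non-decreasing on $[r,\infty)$. If $V$ is $\mathcal G_{s+h}$-measurable and vanishes off $A$, then
$$M(s+h)-M(s)\ge2\mathbb E[(u-F_s)V]-\mathbb EV^2. \tag{2.2}$$
Take $V=1_A\sum_iy_i(Z_i(s+h)-Z_i(s))$ with bounded $\mathcal G_s$-measurable $y_i$. The right-hand side equals $h\,\mathbb E[1_A\sum_ia_i(2y_ic_i-y_i^2)]+o(h)$. Optimising over $y$ gives $M'(s)\ge\mathbb E[1_Aq(s)]$ for almost every $s$. Therefore
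$$\mathbb E\Big[\int_r^{2R}q\,ds\,\Big|\,\mathcal G_r\Big]\le\operatorname{Var}(u\mid\mathcal G_r)\le1 .$$
It follows that
$$\mathbb E\Big(\int_R^{2R}q\Big)^2=2\,\mathbb E\int_R^{2R}q(r)\int_r^{2R}q(s)\,ds\,dr\le2\,\mathbb E\int_R^{2R}q\le2\Delta_R .$$

For the second estimate let $A$ be the whole space. Put $y(x)=F_s(\eta_s\cup x,z)-F_s(\eta_s\setminus x,z)$ and $V=\sum_{x\in\eta_{s+h}\setminus\eta_s}y(x)$. Particles are revealed independently, so the right-hand side of (2.2) is
$$h\,\mathbb E\sum_{x\in\gamma}\partial_s\chi_s(x)\Big(2\big(u-F_s(\eta_s\setminus x,z)\big)y(x)-y(x)^2\Big)+o(h).$$
Here $u$ may be replaced by $F_s(\eta_s\cup x,z)$. To see this, insert the factor $1_{x\in\eta_s}/\chi_s(x)$, condition on $O_s$, and remove the factor again. Thus $M'(s)\ge\mathbb E\sum_x\partial_s\chi_s(x)y(x)^2\ge c\|J_s\|^2$. Integration completes the proof. ∎

We next recall a finite-dimensional regularisation, in the spirit of [3, 19]. Let $X$ have density $\varrho$, let $k_\varepsilon$ be the centred Gaussian density with covariance $\varepsilon^2\,\mathrm{Id}$, and let $X^\varepsilon$ be the sum of $X$ and independent noise with density $k_\varepsilon$. For $h\in L^2(\varrho)$ put
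$$h_\varepsilon=\frac{(h\varrho)*k_\varepsilon}{\varrho*k_\varepsilon},\qquad\text{so that}\quad h_\varepsilon(X^\varepsilon)=\mathbb E[h(X)\mid X^\varepsilon].$$
Comparison with functions in $C_c$ shows that $h_\varepsilon(X^\varepsilon)\to h(X)$ in $L^2$.

Suppose that $\nabla\varrho=\hat B\varrho$ and $\nabla(F\varrho)=(G+F\hat B)\varrho$, with $|F|\le1$ and $\hat B,G\in L^2(\varrho)$. Then $\nabla F_\varepsilon=G_\varepsilon+(F\hat B)_\varepsilon-F_\varepsilon\hat B_\varepsilon$. Conditioning on $X$ yields
$$F_\varepsilon*k_\varepsilon\to F,\qquad\nabla(F_\varepsilon*k_\varepsilon)\to G\qquad\text{in }L^2(\varrho). \tag{2.3}$$
These approximations are bounded by $1$ and have bounded derivatives of all orders.

A field $D(x,\gamma)$ with $\|D\|<\infty$ is called a **gradient of $u$ on $B_r$** if
$$\mathbb E[u\operatorname{Div}Y]=-(D,Y)$$
for all regular fields $Y$ localised in $B_r$. Let $\Pi_s$ be the orthogonal projection onto the fields $1_{x\in\eta_s}Y(x)$ with $Y$ measurable for $\mathcal B(\mathbb R^d)\otimes\mathcal G_s$. These projections increase with $s$, and $\Pi_sD(x)=1_{x\in\eta_s}\mathbb E[D(x,\gamma)\mid O_s]$.

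**Lemma 2.5.** *Let $s\ge2$, and let $B_r$ contain $\overline{B_s}$ and the supports of the $f_i$. Let $D$ be a gradient of $u$ on $B_r$. Then there are regular $\psi_j$, localised in $B_r$, with $\psi_j\to\mathbb E[F_s\mid\gamma]$ in $L^2(\mu)$ and $\nabla\psi_j\to\mathbb E[\Xi_s\mid\gamma]$ in $\|\cdot\|$, where*
$$\Xi_s(x)=\Pi_sD(x)+1_{x\in\eta_s}\operatorname{Cov}(u,b(x,\gamma)\mid O_s)+1_{x\notin\eta_s}W_s(x)+J_s(x).$$

*Proof.* We drop the index $s$ and work on the sector $\{\#\eta=n\}$. Let $\pi$ be the Gaussian density of $z-\varphi$. For a test function $h$ and $e\in\mathbb R^d$, the formula
$$y(x,\gamma')=\frac{e\,\chi(x)}{n!}\sum_{x_2,\dots,x_n}\ \prod_{j=2}^n\chi(x_j)\prod_{w\in\gamma'\setminus\{x_2,\dots,x_n\}}(1-\chi(w))\int h(x,x_2,\dots,x_n,z)\,\pi\big(z-\varphi(\gamma'\cup x)\big)\,dz$$
defines a regular field localised in $B_r$. The sum runs over distinct points of $\gamma'$. Testing with this field, and using symmetry, gives
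$$\mathbb E\big[u(\nabla_{X_j}h+hB_{X_j})\big]=-\mathbb E[h\,D(X_j,\gamma)],$$
where
$$B_{X_j}=b(X_j,\gamma)+\frac{\nabla\chi}{\chi}(X_j)+\sum_it_i(z_i-\varphi_i)\nabla f_i(X_j).$$
Gaussian integration by parts gives $\mathbb E[u(\partial_{z_i}h+hB_{z_i})]=0$ with $B_{z_i}=-t_i(z_i-\varphi_i)$. The vector $B$ is square integrable.

By Condition 2.1(iv), these identities also hold for $u=1$ and $D=0$. So the law of $O$ on the sector has a density $\varrho$ with
$$\nabla\varrho=\hat B\varrho,\qquad\hat B=\mathbb E[B\mid O]. \tag{2.4}$$
For general $u$ they say that $\nabla(F\varrho)=(G+F\hat B)\varrho$, with
$$G_x=\mathbb E[D(x,\gamma)\mid O]+\operatorname{Cov}(u,b(x,\gamma)\mid O)-W(x),\qquad G_{z_i}=t_ic_i .$$

By (2.3) there are smooth functions $h_j$, symmetric in $X$, bounded by $1$ and supported on finitely many sectors, such that $h_j\to F$ and $\nabla h_j\to G$ in $L^2$. The functions $\psi_j=\mathbb E[h_j(O)\mid\gamma]$ are regular, and
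$$\nabla_x\psi_j=\mathbb E\Big[1_{x\in\eta}\nabla_xh_j+\sum_i\partial_{z_i}h_j\,\nabla f_i(x)+\nabla\chi(x)\big(h_j(\eta\cup x,z)-h_j(\eta\setminus x,z)\big)\,\Big|\,\gamma\Big].$$
The first term converges by construction. The second converges because $|\mathbb E[\partial_{z_i}h_j\mid\gamma]|\le\sqrt{t_i}$, by Gaussian integration by parts, so that bounded convergence applies. The third also converges boundedly: where $0<\chi(x)<1$, the laws of both arguments are absolutely continuous with respect to that of $(\eta,z)$. The sum of the limits is $\mathbb E[\Xi_s\mid\gamma]$. ∎

## 3. Local regularity and main results

### 3.1. A local weak gradient

Fix $\lambda>0$ and assume that $|u|\le1$ and
$$\mathbb E[u(\lambda\psi-\mathcal L\psi)]=0\qquad\text{for all }\psi\in\mathcal C. \tag{3.1}$$
By Lemma 2.2, this extends to all regular $\psi$. No differentiability of $u$ is known at this stage. We use the exponents
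$$\alpha=\frac d2-\frac14,\qquad\theta=\frac d2-\frac18 .$$

**Proposition 3.1.** *For every $r\ge2$, $u$ has a gradient $D$ on $B_r$ with $\|D\|\le Cr^\alpha$.*

*Proof.* We observe particles only, at time $s=r+1$, and drop the index $s$. Let $\Sigma(x)=1_{x\in\eta}\operatorname{Cov}(u,b(x,\gamma)\mid O)$. If a unit cube in $B_r$ has distance $\ell\ge1$ from $\partial B_r$, then $b^\ell$ is observed for the particles in that cube. There we may replace $b$ by $b-b^\ell$ in the covariance. Condition 2.1(iii) gives
$$\|\Sigma\|^2\le Cr^{d-1}\sum_{\ell=1}^{\lceil r\rceil}\ell^{-1}\le Cr^{2\alpha}. \tag{3.2}$$

Let $h$ be smooth and symmetric, with bounded derivatives, and supported on finitely many sectors. Applying (3.1) to $\mathbb E[h(O)\mid\gamma]$ yields
$$\lambda\mathbb E[uh]=\mathbb E[F\Delta h+A\cdot\nabla h]+\mathbb E\Big[u\sum_{x\in\gamma}(\Delta\chi+b\cdot\nabla\chi)(x)\big(h(\eta\cup x)-h(\eta\setminus x)\big)\Big],$$
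where $A_x=\mathbb E[ub(x,\gamma)\mid O]+2F\,\nabla\chi(x)/\chi(x)$. The last expectation is at most $Cr^{d-1}\|h\|_\infty$ in absolute value.

Choose $h=F_\varepsilon*k_\varepsilon$ on the sectors $n\le n_0$, and $h=0$ on the others. The densities $\varrho$ have compact support, so $F_\varepsilon$ has bounded derivatives. By (2.4), on each of these sectors,
$$\mathbb E[F\Delta h+A\cdot\nabla h]=\int\Big(-|\nabla F_\varepsilon|^2+(A_\varepsilon-F_\varepsilon\hat B_\varepsilon)\cdot\nabla F_\varepsilon\Big)\,\varrho*k_\varepsilon .$$
As $\varepsilon\to0$, the vector $(A_\varepsilon-F_\varepsilon\hat B_\varepsilon)(X^\varepsilon)$ converges in $L^2$ to
$$A-F\hat B=\Sigma+F\,\nabla\chi/\chi .$$
By (3.2) and $|\nabla\chi|^2\le C\chi$, this limit has norm at most $Cr^\alpha$. Young's inequality now gives, uniformly in $n_0$,
$$\limsup_{\varepsilon\to0}\sum_{n\le n_0}\int|\nabla F_\varepsilon|^2\,\varrho*k_\varepsilon\le Cr^{2\alpha}. \tag{3.3}$$

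A regular field $Y$ localised in $B_r$ defines a smooth vector field on each sector, and there
$$\int F(\operatorname{div}Y+\hat B\cdot Y)\,\varrho=-\lim_{\varepsilon\to0}\int\nabla F_\varepsilon\cdot Y\ \varrho*k_\varepsilon .$$
Since $\nabla\chi=0$ on $B_r$,
$$\mathbb E[u\operatorname{Div}Y]=\mathbb E[F(\operatorname{div}Y+\hat B\cdot Y)]+(\Sigma,Y).$$
Thus (3.2) and (3.3) give $|\mathbb E[u\operatorname{Div}Y]|\le Cr^\alpha\|Y\|$. The Riesz representation theorem provides $D$. ∎

### 3.2. The energy inequality and uniqueness

Fix a large dyadic number $L$. Constants below do not depend on $L$ or $R$. Consider the half-open dyadic cubes $Q=x_Q+[0,\ell)^d$ with $\ell\in\{1,2,4,\dots,L\}$ which meet $B_{2L}$, and put $\sigma_Q=\operatorname{dist}(0,Q)$. To each cube we attach one piece of the force:
$$k_Q=\begin{cases}-\beta\nabla(g_\ell-g_{\ell/2}),&\ell\ge2,\\ -\beta\nabla(g_1-g_{\delta_Q}),&\ell=1,\end{cases}\qquad\delta_Q=(2+\sigma_Q)^{-1/(8(d+m+1))}.$$
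These kernels are smooth and odd, and vanish outside $B_\ell$. For $j\le m+1$,
$$\ell^j|\nabla^{j+1}k_Q|\le CA_Q\ell^{-d},$$
where $A_Q=1$ if $\ell\ge2$, and $A_Q=(2+\sigma_Q)^{1/8}$ if $\ell=1$. Define
$$f_{Q,n}(y)=e_n^*\big(k_Q(x_Q+\ell\,\cdot\,-y)\big).$$
This function is supported in the closed $\ell$-neighbourhood $Q^+$ of $Q$. Lemma 2.3 gives
$$\sum_n|\nabla f_{Q,n}|^2\le CA_Q^2\ell^{-2d}\,1_{Q^+}. \tag{3.4}$$

For $x\in\gamma\cap B_{2L}$, let $\delta(x)=\delta_Q$ for the unit cube $Q$ containing $x$. By Lemma 2.3 and Condition 2.1(i) and (iii), we can choose $n_0=n_0(L)$ such that
$$b=b^{\delta(x)}+\sum_{Q\ni x}\sum_{n\le n_0}e_n\Big(\frac{x-x_Q}{\ell}\Big)\langle f_{Q,n},\gamma\rangle+b^{\rm rem},\qquad[1_{B_{2L}}b^{\rm rem}]_2\le CL^{-1/2}. \tag{3.5}$$
We observe all components of the statistics $\langle f_{Q,n},\gamma\rangle$, $n\le n_0$, at the rates
$$a_Q(s)=1_{s\ge\sigma_Q}\ \ell^{1/4}\min(s,\ell)^{d-5/4}.$$
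Choose a power of two $C_0$, large in terms of $d$. Let $D$ be the gradient on $B_{C_0L}$ from Proposition 3.1, and put $\mathcal N_s=\|\Pi_sD\|$. This quantity depends on $L$, increases with $s$, and is at most $CL^\alpha$.

**Proposition 3.2.** *There is a bounded sequence $\varepsilon_R\to0$, independent of $L$, such that for dyadic $R\in[4,L]$,*
$$\lambda\,\mathbb EF_R^2+\mathcal N_R^2\le\varepsilon_R\sum_{j\ge0}2^{-j\theta}\mathcal N_{C_02^jR}+CR^{d/2}L^{-1/2}\mathcal N_{C_0R}. \tag{3.6}$$

*Proof.* For regular $\psi$ localised in $B_{C_0L}$, equation (3.1) reads $\lambda\mathbb E[u\psi]+(D,\nabla\psi)=0$. Lemma 2.5 therefore gives, for $s\in[R,2R]$,
$$\lambda\,\mathbb EF_s^2+\mathcal N_s^2=-(D,\Xi_s-\Pi_sD). \tag{3.7}$$
We average over $s\in[R,2R]$ and denote averages by a bar. The averaged left-hand side is at least $\lambda\mathbb EF_R^2+\mathcal N_R^2$.

Every term of $\Xi_s-\Pi_sD$ is measurable for $\mathcal B(\mathbb R^d)\otimes\mathcal G_{2R}$. If such a field $Y$ is supported in $B_\rho$ with $\rho\ge2R$, it lies in the range of $\Pi_{\rho+1}$. Hence
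$$|(D,Y)|\le\mathcal N_{\rho+1}\|Y\|. \tag{3.8}$$
We estimate the terms in turn, splitting the covariance according to (3.5).

*The jump term and the remainder.* Both are supported in $B_{2R}$. Lemma 2.4 gives $\|\bar J\|^2\le C\Delta_R/R$. The covariance with $b^{\rm rem}$ has norm at most $CR^{d/2}L^{-1/2}$.

*Close pairs.* The field $H_s(x)=1_{x\in\eta_s}\operatorname{Cov}(u,b^{\delta(x)}\mid O_s)$ vanishes unless $s-2\le|x|\le s$, because otherwise all neighbours of a revealed $x$ are revealed. So each particle contributes during a time interval of length at most $2$. By the Cauchy–Schwarz inequality and (2.1),
$$\|\bar H\|^2\le\frac4{R^2}\,\mathbb E\sum_{x\in\gamma,\ R-2\le|x|\le2R}|b^{\delta(x)}|^2\le CR^{d-2}R^{-(d-1)(p-2)/(8(d+m+1))}.$$
This tends to zero. For $d=2$ any $p>2$ suffices, and for $d\ge3$ we take $p$ large.

*The finite element terms.* Fix a side length $\ell$ and put $w=\min(R,\ell)$. Only cubes with $\sigma_Q<s$ contribute. For these, $a_Q(s)$ is comparable to $a=\ell^{1/4}w^{d-5/4}$. Write $q_Q=a_Q\sum_n|c_{Q,n}|^2$, so that $\sum_Qq_Q\le q$. Set
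$$\Lambda=\max_Q\big(w^{-d}\gamma(Q\cap B_{2R})+\ell^{-d}\gamma(Q^+)\big),$$
with the maximum taken over the cubes of side $\ell$ meeting $B_{2R}$. There are $O((R/w)^d)$ of them. Bounding the maximum by moments of order $4d$ gives $\|\Lambda\|_{L^2}\le C(R/w)^{1/4}$. Together with Lemma 2.4,
$$\mathbb E\Big[\Lambda\int_R^{2R}q\,ds\Big]\le C(R/w)^{1/4}\Delta_R^{1/2}. \tag{3.9}$$

Let $V^\ell_s$ be the contribution of the cubes of side $\ell$ to the covariance with $b$. For $x\in Q$, Lemma 2.3 gives $|V_s^\ell(x)|^2\le Cq_Q/a$. Hence
$$\sum_{x\in\eta_s}|V^\ell_s(x)|^2\le C\Lambda\,\frac{w^d}a\,q=C\Lambda\,w\,(w/\ell)^{1/4}q .$$
By (3.9), $\|\bar V^\ell\|^2\le C(w/R)^{3/4}(w/\ell)^{1/4}\Delta_R^{1/2}$. Summation over dyadic $\ell$ yields $\sum_\ell\|\bar V^\ell\|\le C\Delta_R^{1/4}$. All these fields are supported in $B_{2R}$.

Let $W_s^\ell$ be the corresponding part of $1_{x\notin\eta_s}W_s$. If $Q^+\subset B_{s-1}$, the statistics attached to $Q$ are known exactly and $c_{Q,n}=0$. Otherwise $s-\sigma_Q\le C\ell$, so that $t_Q(s)\le Caw$. Each point lies in boundedly many sets $Q^+$. With $A=\max_QA_Q$, taken over the same cubes as in $\Lambda$, (3.4) gives
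$$\sum_{y\in\gamma}|W^\ell_s(y)|^2\le C\Lambda A^2\,a\,w^2\ell^{-d}q=C\Lambda A^2\,w\,(w/\ell)^{2\theta}q .$$
Here $A=1$ for $\ell\ge2$, and $A^2\le CR^{1/4}$ for $\ell=1$. By (3.9),
$$\|\bar W^\ell\|\le C\Delta_R^{1/4}\times\begin{cases}(\ell/R)^{1/4},&\ell\le R,\\ (R/\ell)^\theta,&\ell\ge R.\end{cases}$$
This field is supported in the ball of radius $C_0\max(R,\ell)-1$.

Inserting these bounds into (3.7) by means of (3.8) proves (3.6), with $\varepsilon_R=C(\Delta_R^{1/4}+R^{-c})$ for some $c>0$. ∎

**Theorem 3.3.** *Let $\mu$ be a Coulomb state. Then $\mathcal C$ is a core for the generator of $T_t$ on $L^1(\mu)$. In particular, $(\mathcal L,\mathcal C)$ is $L^1$-unique.*

*Proof.* The generator of $T_t$ extends $(\mathcal L,\mathcal C)$. It suffices to show that $(\lambda-\mathcal L)\mathcal C$ is dense in $L^1(\mu)$. By the Hahn–Banach theorem, this means that (3.1) forces $u=0$.

Let $M_L=\sup\mathcal N_R/R^\alpha$, taken over dyadic $R\ge4$. It is finite, and the ratios with $R>L$ are bounded by $C$. For $R\le L$ we use (3.6), together with $\alpha<\theta$ and $R^{d/2}L^{-1/2}\le R^\alpha$. This gives $\mathcal N_R^2\le CM_LR^{2\alpha}$. Hence $M_L^2\le C(M_L+1)$, and $M_L$ is bounded uniformly in $L$.

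Put $n_R=\limsup_{L\to\infty}\mathcal N_R\le CR^\alpha$. Also put $u_R=\mathbb E[u\mid\gamma\cap B_{R-1}]$, so that $\mathbb Eu_R^2\le\mathbb EF_R^2$. The uniform bound allows us to let $L\to\infty$ in (3.6):
$$\max\big(\lambda\,\mathbb Eu_R^2,\ n_R^2\big)\le\varepsilon_R\sum_{j\ge0}2^{-j\theta}n_{C_02^jR}. \tag{3.10}$$
Suppose that $n_R\le KR^\tau$ for all $R$, where $0\le\tau\le\alpha$. Then (3.10) gives $n_R\le(C_1K)^{1/2}R^{\tau/2}$, with $C_1$ independent of $K$ and $\tau$. Iterating, we obtain $n_R\le C_1$.

Now (3.10) yields $\lambda\mathbb Eu_R^2\le C\varepsilon_R\to0$. Since $u_R\to u$ in $L^2(\mu)$, we conclude that $u=0$. ∎

**Corollary 3.4.** *Let $\mu$ be a Coulomb state.*

*(i) The form $\mathcal E$ is the only symmetric Dirichlet form on $L^2(\mu)$ whose generator extends $(\mathcal L,\mathcal C)$.*

*(ii) Let $(\gamma_t)_{t\ge0}$ be a right-continuous $\Gamma$-valued process with $\operatorname{Law}(\gamma_t)\le C\mu$ for all $t$. Suppose that $\psi(\gamma_t)-\int_0^t\mathcal L\psi(\gamma_s)\,ds$ is a martingale for every $\psi\in\mathcal C$. Then $(\gamma_t)$ is Markov with semigroup $T_t$. In particular, its law is determined by its initial law.*

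*Proof.* (i) The semigroup of such a form extends to a strongly continuous semigroup on $L^1(\mu)$ whose generator extends $\mathcal L$. So it equals $T_t$.

(ii) By Theorem 3.3 and the bound on the marginals, the martingale property extends to $\psi=G_\lambda f$ with $f\in\mathcal C$. For a bounded variable $V$ depending on the process up to time $s$, this gives
$$\int_0^\infty e^{-\lambda t}\,\mathbb E[Vf(\gamma_{s+t})]\,dt=\mathbb E[V\,G_\lambda f(\gamma_s)].$$
Uniqueness of Laplace transforms and right-continuity yield $\mathbb E[Vf(\gamma_{s+t})]=\mathbb E[V\,T_tf(\gamma_s)]$. ∎

## 4. Application to the thermodynamic limit of the Coulomb gas

### 4.1. Estimates for the finite gas

Let $\gamma=\{x_1,\dots,x_N\}$ have density proportional to
$$\exp\Big(-\beta\sum_{i<j}g(x_i-x_j)-\frac\beta{2d}\sum_i|x_i|^2\Big).$$
The droplet $\mathcal D=B_{r_N}$ is the centred ball of volume $N$. Write
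$$\Phi_x(w)=\sum_{y\in\gamma\setminus x}g(w-y)+\frac{|w|^2}{2d},\qquad b_N(x,\gamma)=-\beta\nabla\Phi_x(x).$$
The next two lemmas are versions of Thoma's isotropic averaging [22] and maximum principle [23]. We include proofs of the forms needed here. Constants do not depend on $N$.

Given the other particles, a particle $x$ has density proportional to $e^{-\beta\Phi_x}$. Hence, for $h\ge0$,
$$\mathbb E\sum_{x\in\gamma}\int h(x,w,\gamma\setminus x)\,e^{\beta(\Phi_x(x)-\Phi_x(w))}dw=\mathbb E\sum_{x\in\gamma}\int h(w,x,\gamma\setminus x)\,dw. \tag{4.1}$$

**Lemma 4.1.** *Condition 2.1(i) and (ii) hold uniformly in $N$.*

*Proof.* We have $\Phi_x(x)-\Phi_x*\omega(x)=\sum_{y\ne x}g_1(x-y)-C$. So (4.1) and Jensen's inequality give
$$\mathbb E\sum_xh(x,\gamma\setminus x)\,e^{\beta\sum_{y\ne x}g_1(x-y)}\le C\,\mathbb E\sum_x\int\omega(w-x)\,h(w,\gamma\setminus x)\,dw. \tag{4.2}$$
Choose $r_0$ with $\beta g_1\ge1$ on $B_{2r_0}$. Let $n_z=\gamma(B(z,r_0))$ and $A=\sup_z\mathbb En_z\le N$. Taking $h=1_{B(z,r_0)}$ in (4.2) yields $\mathbb E[n_ze^{n_z-1}]\le CA$. By Jensen's inequality, $Ae^{A-1}\le CA$. Thus $A$ is bounded, and (i) follows.

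For (ii), let $n$ be the number of other particles within distance $1$ of the unit cube $Q$. Apply (4.2) to
$$h=1_Q(x)\,n^{p-1}\sum_{y:\ 0<|x-y|<1}|x-y|^{p(1-d)}e^{-\beta g_1(x-y)}.$$
The left-hand side dominates $\mathbb E\sum_{x\in\gamma\cap Q}S^p$. By (i), the right-hand side is bounded whenever $\int_{B_1}|z|^{p(1-d)}e^{-\beta g_1(z)}dz<\infty$. This holds for $p<2+\beta/2\pi$ if $d=2$, and for every $p$ if $d\ge3$. ∎

**Lemma 4.2.** *Let $\kappa\in(0,1)$ and $U=g*\omega*(\gamma-1_{\mathcal D})$. For large $N$ and $|z|,|z'|\le(1-\kappa)r_N$,*
$$\|U(z)-U(z')\|_{L^p}\le C_{p,\kappa}\log(2+|z-z'|)\qquad\text{for every }p<\infty.$$

*Proof.* We first compare $U(z')$ with the values of $U$ near a particle. Put
$$o_x=\int\omega_3(w-x)\big(\Phi_x(x)-\Phi_x(w)\big)_+dw .$$
By (4.1), Jensen's inequality and Lemma 4.1, every unit cube $Q$ satisfies
$$\mathbb E\sum_{x\in\gamma\cap Q}\Big(e^{\beta o_x}+e^{\beta(\Phi_x(x)-\Phi_x*\omega(z'))}\Big)\le C. \tag{4.3}$$
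Since $\Phi_x*\omega_3(x)\le\Phi_x(x)+C$, the positive part of $\Phi_x-\Phi_x(x)$ has integral at most $C+o_x$ against $\omega_3(\cdot-x)$. For $|w-x|\le1$ we have $\omega(\cdot-w)\le C\omega_3(\cdot-x)$. Therefore
$$\Phi_x*\omega(w)\le\Phi_x(x)+C(1+o_x).$$

Let $\zeta=g*1_{\mathcal D}+|\cdot|^2/2d-\text{const}$, normalised to vanish on $\mathcal D$. Newton's theorem gives $\zeta(w)\ge(|w|-r_N)_+^2/2d$. Moreover,
$$U=\Phi_x*\omega+g*\omega(\cdot-x)-\zeta*\omega+\text{const}.$$
Thus $m_x=\sup_{|w-x|\le1}U(w)-U(z')$ satisfies
$$m_x\le\Phi_x(x)-\Phi_x*\omega(z')+Co_x+C\log(2+|x-z'|)-\inf_{B(x,2)}\zeta. \tag{4.4}$$

Next we use the barrier $\Psi(w)=\min(|w-z|^2,\rho^2)/4d$, with $\rho=\kappa r_N/2$. It satisfies $\Delta\Psi\le\frac121_{B(z,\rho)}$. So $U-\Psi$ is subharmonic outside the closed unit balls around the particles. The total charge is zero, so the mean of $U-\Psi$ over a large sphere equals its limit at infinity. Hence $U-\Psi$ attains its supremum. By the strong maximum principle, it does so in one of those balls. As $\Psi(z)=0$,
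$$U(z)-U(z')\le\max_{x\in\gamma}\Big(m_x-\inf_{B(x,1)}\Psi\Big).$$

Take exponential moments of small order $c$ and bound the maximum by a sum. Apply (4.3) and (4.4) cube by cube. The cubes meeting $B(z,\rho)$ contribute at most $C(2+|z-z'|)^C$, because $\Psi$ is quadratic there. The other cubes contribute at most $Cr_N^Ce^{-c'\rho^2}\le C$, by the growth of $\zeta$. So
$$\mathbb Ee^{c(U(z)-U(z'))}\le C(2+|z-z'|)^C.$$
Exchanging $z$ and $z'$ completes the proof. ∎

### 4.2. Bulk limit points

Fix $\kappa\in(0,\frac12)$ and points $z_N$ with $|z_N|\le(1-2\kappa)r_N$. Let $\mu_N$ be the law of $\gamma-z_N$. Let $\mathcal E_N$ be the closure in $L^2(\mu_N)$ of the gradient form on symmetric $C_b^\infty$ functions of the $N$ particles. We compare the spaces $L^2(\mu_N)$ through $\mathcal C$, in the framework of Kuwae and Shioya [12].

**Theorem 4.3.** *Let $d\ge2$ and $\beta>0$. The sequence $(\mu_N)$ is tight, and every limit point $\mu$ is a Coulomb state. Hence its generator $(\mathcal L,\mathcal C)$ is $L^1$-unique, and Corollary 3.4 applies. Along any subsequence with $\mu_N\to\mu$, the forms $\mathcal E_N$ converge to $\mathcal E$ in the sense of Mosco.*

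*Proof.* Tightness among locally finite point measures follows from Lemma 4.1. By Fatou's lemma, the bounds of that lemma pass to the limit. The bound on $S$ excludes multiple points. This proves Condition 2.1(i) and (ii).

Fix $\ell\ge1$ and a unit cube $Q$ at bounded distance from $z_N$. For large $N$ and $x\in\gamma\cap Q$, the decomposition $g=g*\omega+g_1$ gives
$$b_N(x,\gamma)-b^\ell(x,\gamma)=-\beta\nabla(U*\omega_\ell)(x)-\beta\sum_{y\in\gamma}\nabla(g_1*\omega_\ell)(x-y).$$
For any fixed $z\in Q$, the right-hand side is bounded on $Q$ by
$$C\ell^{-d-1}\Big(\int_{B(z,C\ell)}|U(w)-U(z)|\,dw+\gamma(B(z,C\ell))\Big).$$
By Lemmas 4.1 and 4.2, this has $L^8$ norm at most $C\ell^{-1}\log(2+\ell)$. The Cauchy–Schwarz inequality then yields
$$\limsup_{N\to\infty}\Big(\mathbb E\sum_{x\in\gamma\cap Q}|b_N-b^\ell|^4\Big)^{1/4}\le C\ell^{-1/2}. \tag{4.5}$$
Under $\mu$ it follows that $[b^\ell-b^{\ell'}]_4\le C\ell^{-1/2}$ for $\ell'\ge\ell$. The limit $b$ of the fields $b^\ell$ satisfies (iii).

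The finite gas satisfies (iv) with $b_N$ in place of $b$, by ordinary integration by parts. Replace $b_N$ by $b^\ell$, at the cost given by (4.5). The integrand is then continuous at simple configurations, and it is uniformly integrable by Lemma 4.1. Letting $N\to\infty$ and then $\ell\to\infty$ proves (iv).

For the last assertion let $f\in\mathcal C$, and let $u_N=G^N_\lambda f$ be the resolvent of $\mathcal E_N$ applied to $f$. As in [9], we exploit the sub-Markov property, which gives $|u_N|\le\|f\|_\infty/\lambda$. Every weak accumulation point $u$ is therefore bounded. The limiting procedure just used shows that
$$\mathbb E[u(\lambda\psi-\mathcal L\psi)]=\mathbb E[f\psi]\qquad\text{for all }\psi\in\mathcal C.$$
Theorem 3.3 gives $u=G_\lambda f$.

In particular, the convex functions $\lambda\mapsto\int f\,G_\lambda^Nf\,d\mu_N$ converge pointwise to a smooth limit. So do their derivatives $-\|G^N_\lambda f\|^2_{L^2(\mu_N)}$. Weak convergence and convergence of the norms give strong convergence of the resolvents. This is equivalent to Mosco convergence by [12, Theorem 2.4]. ∎

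**Remark 4.4.** For $d=2$ and $\beta=4\pi$ the finite gas is the Ginibre ensemble, and $\mu$ is the Ginibre point process of unit intensity. For other parameters the theorem applies to each limit point separately, so uniqueness of the equilibrium state is not needed. Convergence of the finite dynamics was obtained by a different method in [17]. The new content of Theorem 4.3 is the uniqueness of the limiting generator.
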